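\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Carleman estimates with Fefferman--Phong weights]
{Carleman estimates and global unique continuation for the Schr\"odinger
equation with Fefferman--Phong potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Carleman estimates for $i\partial_t+\Delta$ on $L^2$ spaces weighted
by a potential in the Fefferman--Phong class $\F^p(\R^n)$, for all
$p>\max\{n/3,(n-2)/2\}$. For $n\ge4$ this improves the previously known range
$p>(n-1)/2$. The proof combines a uniform resolvent estimate in the same range,
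obtained by bilinear methods, with the fact that for any weight the resolvent
estimate implies the Carleman estimate. We deduce unique continuation from a
half space for $|(i\partial_t+\Delta)u|\le|V(x)u|$, where $V$ is small in
$\F^p$ up to an arbitrary bounded term.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $P=i\partial_t+\Delta$ on $\R^{n+1}$, $n\ge3$. This paper studies the
differential inequality
\begin{equation}\label{ineq}
|Pu|\le|V(x)u|
\end{equation}
with a singular, time-independent potential $V$. The question is whether a
solution that vanishes on one side of a hyperplane must vanish everywhere.

For potentials in $L^{(n+2)/2}(\R^{n+1})$ this was shown by Kenig and Sogge
\cite{KS}, using a Carleman estimate with linear phase. Mixed Lebesgue norms
were treated later; see for example \cite{IK}. For \eqref{ineq}, Seo \cite{S1}
introduced Carleman estimates in which the potential itself is the weight:
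\begin{equation}\label{carl}
\big\|e^{\beta\langle(x,t),\nu\rangle}u\big\|_{L^2_{t,x}(|V|)}
\le C(V)\big\|e^{\beta\langle(x,t),\nu\rangle}Pu\big\|_{L^2_{t,x}(|V|^{-1})},
\end{equation}
for all $u\in C_0^\infty(\R^{n+1})$, $\beta\in\R$ and $\nu\in\R^{n+1}$.
The potentials in \cite{S1} belong to the Fefferman--Phong class $\F^p$,
$1<p\le n/2$, defined by
$$\|V\|_{\F^p}=\sup_{x\in\R^n,\,r>0}r^2
\Big(r^{-n}\int_{B(x,r)}|V|^p\Big)^{1/p}<\infty .$$
These classes grow as $p$ decreases, and $\F^{n/2}=L^{n/2}$. The main theorem
of \cite{S1} is \eqref{carl} with $C(V)=C\|V\|_{\F^p}$ for $p>(n-1)/2$.

That exponent is inherited from the resolvent estimate
\begin{equation}\label{res}
\|(-\Delta-z)^{-1}f\|_{L^2(|V|)}\le[V]\,\|f\|_{L^2(|V|^{-1})},
\qquad z\in\mathbb C\setminus\R .
\end{equation}
Here $f\in L^2\cap L^2(|V|^{-1})$, and $[V]$ denotes the best constant.
The bound $[V]\le C\|V\|_{\F^p}$ for $p>(n-1)/2$ is due to Chanillo and Sawyer
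\cite{CS}; see also \cite{CR,RV}. Seo \cite{S2} subsequently derived
\eqref{carl} from \eqref{res} under a one-dimensional $A_2$ condition on $|V|$.
He also proved \eqref{res} under a Kerman--Sawyer condition on $|V|^{(n-1)/2}$
(see also \cite{S3}). That condition requires $V\in L^{(n-1)/2}_{\rm loc}$, so
it covers no class $\F^p$ with $p<(n-1)/2$. For Morrey--Campanato weights that
correspond to a gain of derivatives, the analogue of the Chanillo--Sawyer
range is known to be sharp \cite{BBCRV}. To our knowledge, $p>(n-1)/2$ has
remained the best range for both \eqref{carl} and \eqref{res}.

Our main result lowers this exponent in every dimension $n\ge4$. Put
$$p_n=\max\Big\{\frac n3,\frac{n-2}2\Big\}
=\begin{cases}n/3,&3\le n\le6,\\(n-2)/2,&n\ge6.\end{cases}$$

\begin{thm}\label{thmC}
Let $n\ge3$ and $p_n<p\le n/2$. Then \eqref{carl} holds for every $V\in\F^p$
with $C(V)=C\|V\|_{\F^p}$, where $C$ depends only on $n$ and $p$.
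\end{thm}

The corresponding unique continuation theorem reads as follows.

\begin{thm}\label{thmU}
Let $n\ge3$ and $p_n<p\le n/2$. There is $\varepsilon=\varepsilon(n,p)>0$ with
the following property. Let $V=V_1+V_2$ with $\|V_1\|_{\F^p}\le\varepsilon$ and
$V_2\in L^\infty$. Suppose that $e^{-a|t|}u\in L^2_tH^1_x$ for some $a\ge0$,
that $Pu\in L^1_{\rm loc}$, and that \eqref{ineq} holds almost everywhere.
If $u$ vanishes in a half space of $\R^{n+1}$, then $u\equiv0$.
\end{thm}

Compared with \cite[Theorem 1.2]{S1}, the range of $p$ is larger, the solution
may be rougher and may grow in time, and no lower bound on $|V|$ is needed when
$p=n/2$. The bounded term also weakens the smallness assumption.

\begin{cor}\label{cor}
The conclusion of Theorem \ref{thmU} holds for every $V\in L^{n/2}+L^\infty$.
It also holds for $V\in\F^p$, $p_n<p\le n/2$, provided that
$$\limsup_{r\to0}\,\sup_x\,r^2\Big(r^{-n}\int_{B(x,r)}|V|^p\Big)^{1/p}$$
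is less than a positive constant depending only on $n$ and $p$.
\end{cor}

For the Lebesgue class, related results are in \cite{IK,S2}.
Theorem \ref{thmC} is the combination of the next two theorems. The second one
removes the $A_2$ hypothesis from \cite{S2}.

\begin{thm}\label{thmR}
If $n\ge3$ and $p_n<p\le n/2$, then $[V]\le C(n,p)\|V\|_{\F^p}$.
\end{thm}

\begin{thm}\label{thmA}
For every measurable $V$ with $[V]<\infty$, the estimate \eqref{carl} holds with
$C(V)=2[V]$.
\end{thm}

The argument of \cite{CS} bounds each dyadic piece of the resolvent kernel by
interpolation and then sums. At $p=(n-1)/2$ Knapp's example saturates every
piece, so this sum diverges. We show instead that, up to geometrically decaying
errors, the part of $V$ of size $L^{-2}$ interacts only with the piece at
distance $L^2$. The main input is the bilinear argument of Wolff \cite{W} and Tao
\cite{T2}, which Erdo\u gan \cite{E} first combined with fractal weights. It
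gives a power gain for transversal waves, and the gain lets us sum the Whitney
decomposition of \cite{TVV} with no loss. The final summation over the level
sets of $V$ is modelled on Keel and Tao \cite{KT}.

We do not determine the optimal range of $p$. The next proposition shows that
some lower bound growing with $n$ is needed, and it identifies an obstacle to
going much further.

\begin{prop}\label{propN}
Let $1<p\le n/2$, and suppose that \eqref{carl} holds with
$C(V)=C\|V\|_{\F^p}$ for all $V\in\F^p$. Then:
\begin{enumerate}
\item[(a)] $p\ge n/4$.
\item[(b)] If $1\le k\le n-2p$, every Laplace eigenfunction $e$ on
$\T^k=(\R/2\pi\Z)^k$ satisfies $\|e\|_{2p/(p-1)}\le C'\|e\|_2$, with $C'$
independent of the eigenvalue.
\end{enumerate}
\end{prop}

Part (a) uses a standard lattice example (compare \cite{BBCRV,IR}), and we claim
no novelty for it. By part (b), extending Theorem \ref{thmC} to $p=(n-3)/2$ in
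any dimension $n\ge6$ would give a uniform $L^q$ bound, for some $q>2$, for
eigenfunctions on $\T^3$. As far as we know, such bounds are available only with
a loss of an arbitrarily small power of the eigenvalue; see \cite{BD,Pe}.
The range $n/4\le p\le p_n$ is left open.

Section \ref{sec2} collects facts about extension operators, including the
Wolff--Tao lemma. Theorem \ref{thmR} is proved in Section \ref{sec3}, Theorems
\ref{thmA} and \ref{thmC} in Section \ref{sec4}, and Theorem \ref{thmU} and its
corollary in Section \ref{sec5}. Section \ref{sec6} proves Proposition
\ref{propN}.

We write $A\lesssim B$ for $A\le CB$, and $c,C$ are positive constants that may
change from line to line. We set $\|f\|_{L^2(w)}^2=\int|f|^2w$. Functions in
$L^2(w^{-1})$ are understood to vanish where $w$ does.

\section{Preliminaries}\label{sec2}

\subsection{The class $\F^p$}
For $1<p\le n/2$, Fefferman's inequality \cite{F} and its dual state that
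\begin{equation}\label{FP}
\|f\|_{L^2(|V|)}^2\lesssim\|V\|_{\F^p}\|\nabla f\|_2^2,\qquad
\big\||\nabla|^{-1}f\big\|_2^2\lesssim\|V\|_{\F^p}\|f\|_{L^2(|V|^{-1})}^2 .
\end{equation}
We call $X\subset\R^n$ an \emph{$(L,p)$-set} if $\|\chi_X\|_{\F^p}\le L^2$,
that is, if
$$|X\cap B(x,r)|\le L^{2p}r^{n-2p}\qquad\text{for all }x\in\R^n,\ r>0 .$$
If $\|V\|_{\F^p}\le1$, then $\{|V|>L^{-2}\}$ is an $(L,p)$-set.

\subsection{Extension operators}
Put $d=n-1$ and $x=(x',x_n)$. A real function $\phi\in C^\infty(\R^d)$ is an
\emph{elliptic phase} if
$$\phi(0)=0,\quad\nabla\phi(0)=0,\quad\|D^2\phi-I\|\le\tfrac1{100},\quad
|\partial^\alpha\phi|\le C_\alpha\ \ (|\alpha|\ge3).$$
We fix the $C_\alpha$ so that some elliptic phase equals $1-\sqrt{1-|\xi|^2}$
near the origin. All estimates below are uniform over elliptic phases. Let
$$Ef(x)=\int e^{i(x'\cdot\xi+x_n\phi(\xi))}f(\xi)\,d\xi .$$
By Plancherel's theorem, for every interval $I$,
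\begin{equation}\label{energy}
\|Ef\|_{L^2(\R^d\times I)}^2\lesssim|I|\,\|f\|_2^2 .
\end{equation}
If $\psi$ is a smooth bump function, stationary and nonstationary phase give
\begin{equation}\label{disp}
|E\psi(x)|\lesssim_N(1+|x_n|)^{-d/2}\Big(1+\frac{|x'|}{1+|x_n|}\Big)^{-N}.
\end{equation}
In particular $|E\psi(x)|\lesssim(1+|x|)^{-d/2}$. Let $X$ be an $(L,p)$-set with
$p>p_n$. Since $p_n\ge(n+1)/4$, summing over dyadic annuli gives
\begin{equation}\label{far}
\sup_x\int_{X\setminus B(x,R)}|E\psi(x-y)|\,dy\lesssim L^{2p}R^{\frac{n+1}2-2p},
\qquad R\ge1 .
\end{equation}
The integral over $X\cap B(x,1)$ is $O(L^{2p})$ as well. So the $TT^*$ argument
and Schur's test give, for $f$ supported in the unit ball,
\begin{equation}\label{crude}
\int_X|Ef|^2\lesssim L^{2p}\|f\|_2^2 .
\end{equation}

We also need parabolic rescaling. Let $|\xi_0|\lesssim1$ and $\rho\ge1$, and put
\begin{gather*}
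\tilde f(\xi)=f(\xi_0+\xi/\rho),\qquad
\tilde\phi(\xi)=\rho^2\big(\phi(\xi_0+\xi/\rho)-\phi(\xi_0)
-\nabla\phi(\xi_0)\cdot\xi/\rho\big),\\
Ax=\big((x'+x_n\nabla\phi(\xi_0))/\rho,\ x_n/\rho^2\big).
\end{gather*}
Then $\tilde\phi$ is elliptic. If $\tilde E$ is its extension operator, then
$Ef(x)=\rho^{-d}e^{i(x'\cdot\xi_0+x_n\phi(\xi_0))}\tilde E\tilde f(Ax)$. Hence
\begin{equation}\label{scale}
\int_XEf_1\overline{Ef_2}
=\rho^{2-d}\int_{AX}\tilde E\tilde f_1\overline{\tilde E\tilde f_2},
\qquad\|\tilde f_i\|_2^2=\rho^d\|f_i\|_2^2 .
\end{equation}
The preimage under $A$ of a ball of radius $r$ is covered by $O(\rho)$ balls of
radius $\rho r$, and $\det A=\rho^{-n-1}$. Therefore, for some $C\ge1$,
\begin{equation}\label{scaleset}
X\text{ is an $(L,p)$-set}\quad\Longrightarrow\quad
AX\text{ is a $(CL/\rho,p)$-set}.
\end{equation}

\subsection{A bilinear decomposition}
The following lemma is the core of \cite{W,T2}. We include a proof in the form
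that we need, with weights as in the wave tables of \cite{T1}.

\begin{lem}\label{WT}
Let $1/4\le|\zeta|\le3/4$, and let $f_1,f_2$ be supported in $B(0,1/200)$ and
$B(\zeta,1/200)$ respectively. Let $0<\delta<1/10$ and $R\ge R_0(\delta)$.
Partition a cube $Q\subset\R^n$ of side $R$ into congruent cubes $b$ of side
between $R^{1-\delta}/2$ and $R^{1-\delta}$. Then there are functions $f_{i,b}$,
supported within $O(R^{-1/2})$ of the support of $f_i$, such that
$\sum_b\|f_{i,b}\|_2^2\lesssim\|f_i\|_2^2$ and, for each $b$,
\begin{equation}\label{WTest}
\|Ef_1Ef_2-Ef_{1,b}Ef_{2,b}\|_{L^2(b)}
\lesssim_\delta R^{C\delta-\frac{n-2}4}\|f_1\|_2\|f_2\|_2 .
\end{equation}
Here $C$ depends only on $n$.
\end{lem}

\begin{proof}
After modulating $f_1$ and $f_2$ we may center $Q$ at the origin. Fix a real
smooth function $\chi$, supported in $[-1,1]^d$, with
$\sum_{k\in\Z^d}\chi(\xi-k)^2=1$. Fourier series give the wave packet
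decomposition
$$f_i=\sum_{T\in\T_i}f_T,\qquad
f_T(\xi)=c_TR^{d/4}\chi(R^{1/2}(\xi-\xi_T))e^{-iy_T\cdot\xi},$$
where $\xi_T\in R^{-1/2}\Z^d$, $y_T\in R^{1/2}\Z^d$ and $a_T:=|c_T|>0$. We have
$\sum_{\T_i}a_T^2\lesssim\|f_i\|_2^2$, and
$\|\sum_{\T'}f_T\|_2^2\lesssim\sum_{\T'}a_T^2$ for any $\T'\subset\T_i$.
Identify $T$ with the tube
$$\{x:|x_n|\le R,\ |x'-y_T+x_n\nabla\phi(\xi_T)|\le R^{1/2+\delta}\}.$$
Then $|Ef_T|\lesssim a_TR^{-d/4}$ everywhere. Partition each $b$ into cubes $q$
of side about $R^{1/2}$. By \eqref{disp} and rescaling, the tubes of $\T_i$ that
miss $q$ contribute $O_{N,\delta}(R^{-N}\|f_i\|_2)$ on $q$, and we ignore them
there. For each value of $\xi_T$, only $O(R^{d\delta})$ tubes meet $q$.

For $T\in\T_1$ define
$$G(q)=\sum_{T_2\in\T_2,\ T_2\cap q\ne\emptyset}a_{T_2}^2,\qquad
m_T=\max_b\sum_{q\subset b,\ q\cap T\ne\emptyset}G(q),$$
and let $b(T)$ attain the maximum. Write $T\sim b$ if
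$\operatorname{dist}(b,b(T))<R^{1-\delta}$. Define $\sim$ on $\T_2$ in the same
way, with the two families interchanged, and set
$f_{i,b}=\sum_{T\in\T_i,\,T\sim b}f_T$. Each tube is related to $O(1)$ cubes
$b$, so $\sum_b\|f_{i,b}\|_2^2\lesssim\|f_i\|_2^2$.

The difference in \eqref{WTest} is the sum over pairs with $T_1\not\sim b$, plus
the sum over pairs with $T_1\sim b$ and $T_2\not\sim b$. By symmetry it suffices
to estimate
$$u=\sum_{T_1\in\T_1'}\sum_{T_2\in\T_2'}Ef_{T_1}Ef_{T_2},$$
where $\T_i'\subset\T_i$ and no tube of $\T_1'$ is related to $b$.

Fix $q\subset b$ with $G(q)>0$. Majorize $\chi_q$ by a Schwartz function of
integral $O(R^{n/2})$ with Fourier support in $B(0,R^{-1/2})$, and expand
$|u|^2$. This gives
$$\int_q|u|^2\lesssim R^{-\frac{n-2}2}\sum a_{T_1}a_{T_2}a_{T_1'}a_{T_2'} .$$
The sum is over $T_i,T_i'\in\T_i'$ that meet $q$ and whose frequencies satisfy
$$\xi_1+\xi_2=\xi_1'+\xi_2'+O(R^{-1/2}),\qquad
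\phi(\xi_1)+\phi(\xi_2)=\phi(\xi_1')+\phi(\xi_2')+O(R^{-1/2}).$$
These conditions are symmetric in the primed and unprimed tubes. By the
inequality of arithmetic and geometric means we may therefore replace the summand
by $a_{T_1}^2a_{T_2'}^2m_{T_1'}/m_{T_1}$.

Fix $T_1$ and $T_2'$, and put $h=\xi_2'-\xi_1$ and
$\Phi(\xi)=\phi(\xi+h)-\phi(\xi)$. Each $T_1'$ leaves $O(R^{d\delta})$ choices
for $T_2$. Moreover $T_1'$ lies in the set $\mathbb S$ of tubes $T\in\T_1'$ that
meet $q$ and satisfy $\Phi(\xi_T)=\Phi(\xi_1)+O(R^{-1/2})$. We claim that
\begin{equation}\label{cone}
\sum_{T\in\mathbb S}m_T\lesssim R^{C\delta}\|f_2\|_2^2 .
\end{equation}
Granting this, we obtain
$$\int_b|u|^2\lesssim R^{C\delta-\frac{n-2}2}\|f_2\|_2^2
\sum_{T_1}\frac{a_{T_1}^2}{m_{T_1}}
\sum_{q\subset b,\ q\cap T_1\ne\emptyset}G(q)
\lesssim R^{C\delta-\frac{n-2}2}\|f_1\|_2^2\|f_2\|_2^2,$$
which proves the lemma.

For \eqref{cone}, fix any $T''\in\T_2$. By the definition of $m_T$, it is enough
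to show that there are $O(R^{C\delta})$ pairs $(T,q')$ with $T\in\mathbb S$,
$q'\subset b(T)$, and $q'$ meeting both $T$ and $T''$. Take two such pairs
$(T,q')$ and $(\tilde T,\tilde q')$. Let $t$ and $\tilde t$ be the $x_n$
coordinates of the centers of $q'$ and $\tilde q'$, measured from the center of
$q$. Since $T,\tilde T\not\sim b$, we have
$R^{1-\delta}\lesssim|t|,|\tilde t|\le R$. Let $v,\tilde v,w$ be the values of
$\nabla\phi$ at $\xi_T,\xi_{\tilde T},\xi_{T''}$. Following the triangle with
vertices $q,q',\tilde q'$ along the three tubes, we find
\begin{equation}\label{tri}
\tilde t(\tilde v-v)=(\tilde t-t)(w-v)+O(R^{1/2+\delta}).
\end{equation}
Now $|\nabla\Phi-h|\le|h|/100$ and
$\Phi(\xi_{\tilde T})-\Phi(\xi_T)=O(R^{-1/2})$, while both $h$ and $w-v$ are
close to $\zeta$. Thus
$$|h\cdot(\tilde v-v)|\le\tfrac1{10}|h||\tilde v-v|+O(R^{-1/2}),\qquad
h\cdot(w-v)\ge\tfrac12|h||w-v|\gtrsim1 .$$
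Take the inner product of \eqref{tri} with $h$, and use \eqref{tri} once more to
bound $|\tilde t||\tilde v-v|$. This yields
$$\tfrac12|h||w-v||\tilde t-t|\le\tfrac1{10}|h||w-v||\tilde t-t|
+O(R^{1/2+\delta}).$$
So $|\tilde t-t|\lesssim R^{1/2+\delta}$, and then
$|\xi_{\tilde T}-\xi_T|\lesssim R^{-1/2+2\delta}$ by \eqref{tri}. Once one pair
is fixed, there are therefore $O(R^{C\delta})$ possibilities for the other.
\end{proof}

\section{Resolvent estimates on weighted $L^2$ spaces}\label{sec3}

Throughout this section $p_n<p\le n/2$.

\subsection{Extension estimates on $(L,p)$-sets}
We first improve the power of $L$ in \eqref{crude}.

\begin{prop}\label{ext}
If $L>0$, $X$ is an $(L,p)$-set and $f$ is supported in the unit ball, then
$$\int_X|Ef|^2\lesssim L^2\|f\|_2^2 .$$
\end{prop}

\begin{proof}
For $L\le2$ this follows from \eqref{crude}. Fix $H>0$. Let $D$ be the least
constant such that $\int_X|Ef|^2\le DL^2\|f\|_2^2$ for all elliptic phases, all
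$L\ge1$, all bounded $(L,p)$-sets $X\subset\{|x_n|\le H\}$ and all $f$ supported
in the unit ball. By \eqref{energy}, $D$ is finite. It suffices to bound $D$
independently of $H$. Let $X$ be such a set, and put
$$\gamma=\min\{3p-n,\ p-\tfrac{n-2}2\}>0 .$$

\emph{Step 1: a local bilinear estimate.} Let $1/4\le|\zeta|\le3/4$, and let
$f_1,f_2$ be supported in $B(0,1/400)$ and $B(\zeta,1/400)$. We claim that, for
some $0<c\le\gamma$ and every cube $Q$ of side $L^4$,
\begin{equation}\label{loc}
\int_{X\cap Q}|Ef_1Ef_2|\lesssim L^{2-c}\|f_1\|_2\|f_2\|_2 .
\end{equation}
By \eqref{energy} we may assume that $L$ is large. If $Q'$ is a cube of side
$R$, then
$$R^{-\frac{n-2}4}|X\cap Q'|^{1/2}\lesssim L^pR^{\frac{n+2}4-p}.$$
The right side equals $L^{2-(p-\frac{n-2}2)}$ at $R=L^2$ and $L^{2-(3p-n)}$ at
$R=L^4$. So it is at most $L^{2-\gamma+C\delta}$ for
$L^{2-\delta}\le R\le L^4$. For such $R$, Lemma \ref{WT} and the Cauchy--Schwarz
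inequality give
$$\int_{X\cap Q'}|Ef_1Ef_2|\le\sum_b\int_{X\cap b}|Ef_{1,b}Ef_{2,b}|
+C_\delta L^{2-\gamma+C\delta}\|f_1\|_2\|f_2\|_2,$$
with $\sum_b\|f_{1,b}\|_2\|f_{2,b}\|_2\lesssim\|f_1\|_2\|f_2\|_2$. Iterate this,
starting from $Q$, until the side is at most $L^{2-\delta}$. There are
$O(1/\delta)$ iterations, and each enlarges the supports by $O(L^{-1/2})$, so
the lemma remains applicable. On the final cubes use \eqref{energy}. The
resulting constant is $C_\delta(L^{2-\delta}+L^{2-\gamma+C\delta})$, and
\eqref{loc} follows on fixing $\delta$ small.

\emph{Step 2: a global bilinear estimate.} Suppose that $f_1,f_2$ are supported
in $B(0,1/800)$ and $B(\zeta,1/800)$. We claim that
\begin{equation}\label{glob}
\Big|\int_XEf_1\overline{Ef_2}\Big|
\lesssim(1+D)^{1/2}L^{2-c}\|f_1\|_2\|f_2\|_2 .
\end{equation}
Splitting $X$ into $2^n$ parts, we may assume that it lies in finitely many cubes
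$Q$ of side $L^4$ at mutual distances at least $L^4$. Let $0\le\psi_i\le1$ be
smooth, equal to $1$ on the balls just named, and supported in their doubles.
Define
$$U_if=\chi_XE(\psi_if),\qquad S=U_2^*U_1,\qquad S_Q=U_2^*\chi_QU_1 .$$
Then $\|U_i\|^2\le DL^2$, and $\|S_Q\|\lesssim L^{2-c}$ by \eqref{loc}. Write
$U_iU_i^*=\sum_Q\chi_QU_iU_i^*\chi_Q+N_i$. By \eqref{far} and Schur's test,
$$\|N_i\|\lesssim L^{2p}L^{2(n+1)-8p}=L^{2-2(3p-n)}\le L^{2-2c}.$$
We have $SS^*=\sum_QS_QS_Q^*+U_2^*N_1U_2$. The norm of $\sum_QS_QS_Q^*$ equals
that of the operator matrix with entries
$S_Q^*S_{Q'}=U_1^*\chi_QU_2U_2^*\chi_{Q'}U_1$. Its diagonal part has norm
$\max_Q\|S_Q\|^2$. Its off-diagonal part is $Y^*N_2Y$, where
$Y(f_Q)_Q=\sum_Q\chi_QU_1f_Q$ has norm at most $\|U_1\|$. Altogether
$\|S\|^2\lesssim L^{4-2c}+DL^2L^{2-2c}$, which is \eqref{glob}.

\emph{Step 3: Whitney decomposition.} Let $L\ge2$. Put $M=1000\sqrt d$ and
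$\rho_j=2^j/(4M)$. Choose $j_0\le J$ with $1\le\rho_{j_0}<2$ and
$L/2<\rho_J\le L$. Splitting $f$ into $O(1)$ parts, we may assume that it is
supported in one dyadic cube of side $2^{-j_0}$.

Call two dyadic cubes of side $2^{-j}$ \emph{close} if their centers are within
$M2^{-j}$ of each other. Close cubes have close parents. Write
$\theta\sim\theta'$ if the cubes are not close but their parents are. With
$f_\theta=\chi_\theta f$,
$$|Ef|^2=\sum_{j_0<j\le J}\ \sum_{\substack{\theta\sim\theta'\\
\text{side }2^{-j}}}Ef_\theta\overline{Ef_{\theta'}}
+\sum_{\substack{\theta,\theta'\text{ close}\\\text{side }2^{-J}}}
Ef_\theta\overline{Ef_{\theta'}} .$$
Each cube has $O(1)$ partners. For a pair in the first sum, rescale about the
center of $\theta$ with $\rho=\rho_j$. The two cubes are then positioned as in
Step 2, and $AX\subset\{|x_n|\le H\}$. By \eqref{scale}, \eqref{scaleset} and
\eqref{glob}, the pair contributes
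$$\lesssim(1+D)^{1/2}\rho_j^2(L/\rho_j)^{2-c}\|f_\theta\|_2\|f_{\theta'}\|_2 .$$
For the second sum, rescaling with $\rho=\rho_J$ and using \eqref{crude} gives
$\int_X|Ef_\theta|^2\lesssim L^2\|f_\theta\|_2^2$. Therefore
$$\int_X|Ef|^2\lesssim
\Big(1+(1+D)^{1/2}\sum_{j\le J}(\rho_j/L)^c\Big)L^2\|f\|_2^2 .$$
So $D\lesssim(1+D)^{1/2}$, and hence $D\lesssim1$.
\end{proof}

\subsection{The retarded estimate}
Fix a real $\psi\in C_0^\infty(B(0,1))$. For $f,g\in L^1(\R^n)$ put
$$\Lambda(f,g)=\iint_{y_n<x_n}E(\psi^2)(x-y)f(y)\overline{g(x)}\,dy\,dx .$$

\begin{prop}\label{ret}
If $0<W\le1$ and $\|W\|_{\F^p}\le1$, then
$$|\Lambda(f,g)|\lesssim\|f\|_{L^2(W^{-1})}\|g\|_{L^2(W^{-1})}.$$
\end{prop}

\begin{proof}
The sets $\{L^{-2}<W\le4L^{-2}\}$, $L=2,4,8,\dots$, are $(L,p)$-sets and
partition $\R^n$. If $f_L$ are the corresponding pieces of $f$, then
$\|f\|_{L^2(W^{-1})}^2$ is comparable to $\sum_LL^2\|f_L\|_2^2$. By Schur's test
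for the sum over pairs of levels, it suffices to prove the following. If $f$ and
$g$ are supported in an $(L_1,p)$-set $X_1$ and an $(L_2,p)$-set $X_2$, with
$L_1,L_2\ge1$ and $\|f\|_2=\|g\|_2=1$, then
\begin{equation}\label{off}
|\Lambda(f,g)|\lesssim\mu^{-c}L_1L_2,\qquad\mu=\max\{L_1/L_2,L_2/L_1\}.
\end{equation}
We take $L_1\le L_2$. The other case is the same with the roles of $f$ and $g$
exchanged.

Up to a null set, $\{y_n<x_n\}$ is the disjoint union of the squares $I\times J$,
where $I$ lies to the left of $J$ and the two are nonadjacent dyadic intervals of
equal length with adjacent parents. Let $\Lambda_R$, $R\in2^\Z$, be the part of
$\Lambda$ that comes from intervals of length $R$. There $R\le x_n-y_n\le4R$.
Writing $\chi_I$ for $\chi_I(x_n)$, we have
$$\Lambda_R(f,g)=\sum_{I,J}\int\psi^2\,E^*(\chi_If)\,
\overline{E^*(\chi_Jg)}\,d\xi,$$
and each interval has at most two partners. The duals of \eqref{energy} and
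Proposition \ref{ext} give
\begin{equation}\label{one}
|\Lambda_R(f,g)|\lesssim\min\{L_1,R^{1/2}\}\min\{L_2,R^{1/2}\}
\le s^{1/2}L_1L_2,\qquad s:=R/L_2^2 .
\end{equation}

Put $\alpha=2p-\frac{n+1}2>0$ and $\gamma_1=3p-n>0$. We claim that, for some
$0<c_1<1$, all $R\ge L_1^2$ and all $0<\delta\le1$,
\begin{equation}\label{two}
|\Lambda_R(f,g)|\lesssim
\big(\delta^{c_1}+\delta^{-1}s^{-\alpha}\mu^{-\gamma_1}\big)L_1L_2 .
\end{equation}
This implies \eqref{off}. Indeed, let $\epsilon=\min\{2,\gamma_1/(2\alpha)\}$.
By \eqref{one}, the terms with $s<\mu^{-\epsilon}$ sum to
$O(\mu^{-\epsilon/2}L_1L_2)$. If $s\ge\mu^{-\epsilon}$, then $R\ge L_1^2$ and
$s^{-\alpha}\mu^{-\gamma_1}\le\mu^{-\gamma_1/2}$. Taking
$\delta^2=s^{-\alpha}\mu^{-\gamma_1}$ in \eqref{two}, these terms sum to
$O(\mu^{-c_1\gamma_1/4}L_1L_2)$.

To prove \eqref{two}, tile $\R^n$ by cubes $Q$ of side $L_i$. Call $Q$
\emph{dense} if $|X_i\cap Q|>\delta|Q|$, and let $X_i'$ be the part of $X_i$
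outside the dense cubes. Fix $p_0\in(p_n,p)$. For any ball $B_r$ of radius $r$,
taking weighted geometric means gives
\begin{align*}
|X_i'\cap B_r|&\lesssim\min\{r^n,\delta L_i^n\}
\le(\delta^{1/n}L_i)^{2p_0}r^{n-2p_0}&&(r\le L_i),\\
|X_i'\cap B_r|&\lesssim\min\{\delta r^n,L_i^{2p}r^{n-2p}\}
\le\delta^{1-p_0/p}L_i^{2p_0}r^{n-2p_0}&&(r\ge L_i).
\end{align*}
So $X_i'$ is a $(C\delta^{c_1}L_i,p_0)$-set for some $0<c_1<1$. Apply Proposition
\ref{ext} with exponent $p_0$ to $X_i'$, as in \eqref{one}. It shows that the
parts of $f$ and $g$ on $X_1'$ and $X_2'$ contribute $O(\delta^{c_1}L_1L_2)$.

We may thus assume that $f$ and $g$ are supported in dense cubes. Let $Y_i$ be
the union of the triples of the dense cubes for $X_i$. Counting these cubes when
$r\ge L_i$, and using $|B_r|\lesssim r^n$ otherwise, we get
\begin{equation}\label{Y}
|Y_i\cap B_r|\lesssim\delta^{-1}L_i^{2p}r^{n-2p}\qquad(r>0).
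\end{equation}
Fix $\omega\in C_0^\infty(\R^d)$, supported in the unit ball, with
$|\widehat\omega|\ge1$ on $[-1,1]^d$. Let $\chi$ be as in the proof of Lemma
\ref{WT}. For $k\in\Z^d$ set
$$\psi_k(\xi)=\psi(\xi)^2\chi(L_1\xi-k)^2\,|\widehat\omega(L_1\xi-k)|^{-2}.$$
Let $f_k,g_k$ be obtained from $f,g$ by applying the Fourier multiplier
$\widehat\omega(L_1\xi-k)$ in the variable $x'$. The kernel of this multiplier is
supported in $\{|x'|\le L_1\}$, so $f_k$ is supported in $Y_1$ and $g_k$ in
$Y_2$. By Plancherel's theorem, $\sum_k(\|f_k\|_2^2+\|g_k\|_2^2)\lesssim1$.
Moreover,
$$\Lambda_R(f,g)=\sum_k\sum_{I,J}\iint_{y_n\in I,\ x_n\in J}
E\psi_k(x-y)f_k(y)\overline{g_k(x)}\,dy\,dx .$$
For $L_1^2\le R\le|x_n|\le4R$, rescaling \eqref{disp} gives
$$|E\psi_k(x)|\lesssim_NR^{-d/2}
\big(1+L_1R^{-1}|x'+x_n\nabla\phi(k/L_1)|\big)^{-N}.$$
For $j\ge0$, the set where $|x_n|\le4R$ and
$|x'+x_n\nabla\phi(k/L_1)|\le2^jR/L_1$ is covered by $O(L_1)$ balls of radius
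$2^jR/L_1$. So Schur's test on $Y_1\times Y_2$ and \eqref{Y} yield
$$|\Lambda_R(f,g)|\lesssim\delta^{-1}R^{-d/2}L_1(L_1L_2)^p(R/L_1)^{n-2p}
=\delta^{-1}s^{-\alpha}\mu^{-\gamma_1}L_1L_2 .$$
This proves \eqref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmR}]
Let $V\ge0$ and $\|V\|_{\F^p}=1$. By duality and truncation it suffices to show
that
\begin{equation}\label{form}
|\langle(-\Delta-z)^{-1}f,g\rangle|
\lesssim\|f\|_{L^2(V^{-1})}\|g\|_{L^2(V^{-1})}
\end{equation}
for bounded, compactly supported $f,g$. Taking adjoints, we may assume that
$\operatorname{Im}z<0$. The resolvent kernel extends continuously in $z$ to the
closed lower half plane, and it is
$O(|x|^{2-n}+|z|^{(n-3)/4}|x|^{-(n-1)/2})$. By the Phragm\'en--Lindel\"of
principle we need only consider the boundary values. For $z\le0$, \eqref{form}
follows from \eqref{FP}. For $z>0$ we may take $z=1$, because $\|V\|_{\F^p}$ is
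invariant under $V\mapsto r^2V(r\,\cdot)$.

By a smooth partition of unity, $(|\xi|^2-1+i0)^{-1}$ is the sum of a multiplier
bounded by $C|\xi|^{-2}$ and finitely many pieces supported in small balls
centered on the unit sphere. The first is handled by \eqref{FP}. After a
rotation, each of the others is supported near $(0,\dots,0,-1)$. There
$$|\xi|^2-1=-\big(1-\phi(\xi')-\xi_n\big)\big(\xi_n+1-\phi(\xi')\big)$$
with an elliptic phase $\phi$, and $1-\phi(\xi')-\xi_n$ is close to $2$. So the
piece has the form
$$\varphi_1(\xi)\,\frac{\psi(\xi')^2}{\xi_n+1-\phi(\xi')-i0}\,
\overline{\varphi_2(\xi)},\qquad\varphi_1,\varphi_2\in C_0^\infty(\R^n).$$
The middle factor is the Fourier transform of a constant multiple of
$\chi_{\{x_n>0\}}e^{-ix_n}E(\psi^2)(x)$. The contribution of the piece is
therefore a constant times
$\Lambda(e^{ix_n}\varphi_1(D)f,\,e^{ix_n}\varphi_2(D)g)$.

Let $W=V*(1+|x|)^{-n-1}$. Then $0<W\lesssim1$, and $\|W\|_{\F^p}\lesssim1$ by
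Minkowski's inequality. By the Cauchy--Schwarz inequality,
$$|\varphi_i(D)f|^2\lesssim W\cdot\big((1+|x|)^{-n-1}*(|f|^2V^{-1})\big),$$
so $\|\varphi_i(D)f\|_{L^2(W^{-1})}\lesssim\|f\|_{L^2(V^{-1})}$. Proposition
\ref{ret}, applied to a constant multiple of $W$, now gives \eqref{form}.
\end{proof}

\section{Carleman estimates on weighted $L^2$ spaces}\label{sec4}

Write $\nu=(\nu',\nu_{n+1})$ and $\ell(x,t)=\langle(x,t),\nu\rangle$. The symbol
of $e^{\beta\ell}Pe^{-\beta\ell}$ is $-(\lambda+i\eta)$, where
$$\lambda=\tau+|\xi|^2-\beta^2|\nu'|^2,\qquad
\eta=\beta(2\nu'\cdot\xi+\nu_{n+1}).$$
For $\kappa>0$, with the convention $\sgn0=1$, we regularize the inverse by
$$m_\kappa=\frac1{\lambda+i\sgn(\eta)(|\eta|+\kappa)} .$$
In this section and the next, the Fourier transform is unitary.

\begin{lem}\label{mult}
Let $V\ge0$ be measurable with $[V]\le K$. For $F\in L^2(\R^{n+1})$,
\begin{align}
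\|m_\kappa(D)F\|_{L^2(V)}&\le2K\|F\|_{L^2(V^{-1})},\label{m1}\\
\|m_\kappa(D)F\|_2&\le(K/\kappa)^{1/2}\|F\|_{L^2(V^{-1})},\label{m2}\\
\|m_\kappa(D)F\|_{L^2(V)}&\le(K/\kappa)^{1/2}\|F\|_2 .\label{m3}
\end{align}
\end{lem}

\begin{proof}
For a bounded multiplier $m$, let $\|m\|_*$ be the supremum of
$|\int m\widehat F\,\overline{\widehat G}|$ over $F,G\in L^2$ in the unit ball of
$L^2(V^{-1})$. For real $a$,
$$\lambda+a\eta+i\kappa=|\xi+a\beta\nu'|^2-z,$$
where $z$ does not depend on $\xi$ and $\operatorname{Im}z=-\kappa$. For each
$\tau$, the inverse of this symbol is thus a resolvent conjugated by a
modulation. Plancherel's theorem in $t$ gives
$\|(\lambda+a\eta+i\kappa)^{-1}\|_*\le K$.

Now average in $a$ against the Cauchy distribution. By the residue theorem,
$$\mathcal M:=\int_\R\frac1{\lambda+a\eta+i\kappa}\,\frac{da}{\pi(1+a^2)}
=\frac1{\lambda+i(|\eta|+\kappa)} .$$
Hence $\mathcal M$, $\overline{\mathcal M}$ and $\operatorname{Re}\mathcal M$ all
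have $\|\cdot\|_*\le K$, and so does the positive multiplier
$$\mathcal A=-\operatorname{Im}\mathcal M
=\frac{|\eta|+\kappa}{\lambda^2+(|\eta|+\kappa)^2}.$$
That is, $\int\mathcal A|\widehat F|^2\le K\|F\|_{L^2(V^{-1})}^2$. By the
Cauchy--Schwarz inequality, $\|\sgn(\eta)\mathcal A\|_*\le K$ as well. Since
$m_\kappa=\operatorname{Re}\mathcal M-i\sgn(\eta)\mathcal A$, we get \eqref{m1}.
Finally, $|m_\kappa|^2\le\mathcal A/\kappa$. This gives \eqref{m2} for both
$m_\kappa$ and $\overline{m_\kappa}$, and \eqref{m3} follows by duality.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thmA} and \ref{thmC}]
Let $h=e^{\beta\ell}u$ and $F=-e^{\beta\ell}Pu$, so that
$(\lambda+i\eta)\widehat h=\widehat F$. We have $|m_\kappa(\lambda+i\eta)|\le1$,
and $m_\kappa(\lambda+i\eta)\to1$ almost everywhere as $\kappa\to0$. Therefore
$m_\kappa(D)F\to h$ in $L^2$. Theorem \ref{thmA} follows from \eqref{m1} for
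$|V|$ and Fatou's lemma. Together with Theorem \ref{thmR} it gives Theorem
\ref{thmC}.
\end{proof}

\section{Global unique continuation}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thmU}]
Put $W=|V_1|$. By Theorem \ref{thmR} we can choose $\varepsilon$ so that
$[W]\le K:=1/10$. Multiplying $u$ by $e^{-a\sqrt{1+t^2}}$ and translating, we may
assume that
$$u\in L^2_tH^1_x,\qquad|Pu|\le(W+M)|u|,\qquad u=0\ \text{ on }\{\ell>0\},$$
where $M>0$ is a constant and $|\nu|=1$.

Fix $\sigma>0$. Take a smooth $0\le\chi\le1$ with $\chi=1$ on $[-\sigma,\infty)$
and $\chi=0$ on $(-\infty,-2\sigma]$. For $\beta>0$ let
$$h=e^{\beta(\ell+\sigma)}\chi(\ell)u .$$
Then $h\in L^2_tH^1_x$, and $h$ is supported in the slab
$\{-2\sigma\le\ell\le0\}$. By \eqref{FP}, $N:=\|h\|_{L^2(W)}$ is finite. The
commutator of $P$ with $\chi(\ell)$ is supported where $\ell+\sigma\le0$. Hence
$$(\lambda+i\eta)\widehat h=\widehat F_1+\widehat F_2,\qquad
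|F_1|\le W|h|,\qquad|F_2|\le M|h|+G,$$
where $G=C_\sigma(|u|+|\nabla_xu|)\in L^2$ does not depend on $\beta$.

We have $\|F_1\|_{L^2(W^{-1})}\le N$, and \eqref{m1} and \eqref{m2} apply to
$F_1$. To see this, note that the functions $\chi_{\{W\le k\}}F_1\in L^2$
converge to $F_1$ in $L^2(W^{-1})$, hence in $L^2_tH^{-1}_x$ by \eqref{FP}.
By \eqref{m2} their images under $m_\kappa(D)$ converge in $L^2$ to
$m_\kappa(D)F_1$, and \eqref{m1} passes to the limit by Fatou's lemma.

Choose $\kappa=\beta$ if $\nu'=0$, and $\kappa=\beta|\nu'|^2/\sigma$ otherwise.
Then
\begin{equation}\label{unc}
\int_{|\eta|<\kappa}|\widehat h|^2\le\tfrac12\|h\|_2^2 .
\end{equation}
Indeed, if $\nu'=0$ the domain of integration is empty. Otherwise it meets each
line parallel to $\nu$ in an interval of length $1/\sigma$. Since $h$ is
supported in a slab of width $2\sigma$, on almost every such line
$\sup|\widehat h|^2\le(\sigma/\pi)\int|\widehat h|^2$. This gives \eqref{unc}.

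Where $|\eta|\ge\kappa$ we have $|\lambda+i\eta|^{-1}\le2|m_\kappa|$, and
everywhere $|m_\kappa|\le1/\kappa$. So \eqref{unc} and \eqref{m2} give
\begin{equation}\label{h2}
\|h\|_2\le3(K/\kappa)^{1/2}N+3\kappa^{-1}\|F_2\|_2 .
\end{equation}
On the other hand,
$\widehat h=m_\kappa(\widehat F_1+\widehat F_2+i\kappa\sgn(\eta)\widehat h)$.
By \eqref{m1}, \eqref{m3} and \eqref{h2},
$$N\le2KN+(K/\kappa)^{1/2}\big(\|F_2\|_2+\kappa\|h\|_2\big)
\le5KN+4(K/\kappa)^{1/2}\|F_2\|_2 .$$
As $5K=1/2$, it follows that $N\le8(K/\kappa)^{1/2}\|F_2\|_2$. Inserting this in
\eqref{h2}, we get
$$\|h\|_2\le6\kappa^{-1}\|F_2\|_2\le6\kappa^{-1}(M\|h\|_2+\|G\|_2).$$
Let $\beta\to\infty$. Then $\kappa\to\infty$, and so $\|h\|_2\to0$. Since
$|h|\ge|u|$ on $\{-\sigma\le\ell\le0\}$, the solution vanishes there. As $\sigma$
was arbitrary, $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $V_1=V\chi_{\{|V|>M\}}$, so that $V-V_1$ is bounded. If
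$V\in L^{n/2}+L^\infty$, then $\|V_1\|_{n/2}\to0$ as $M\to\infty$, and Theorem
\ref{thmU} applies with $p=n/2$.

In the second case, fix $p_0\in(p_n,p)$. By H\"older's inequality and the
hypothesis, there is $r_0>0$ such that
$r^2(r^{-n}\int_{B(x,r)}|V_1|^{p_0})^{1/p_0}\le\varepsilon(n,p_0)$ for
$r\le r_0$. For $r>r_0$,
$$r^{2p_0-n}\int_{B(x,r)}|V_1|^{p_0}\le\|V\|_{\F^p}^p(Mr_0^2)^{p_0-p},$$
which tends to $0$ as $M\to\infty$. So Theorem \ref{thmU} applies with exponent
$p_0$.
\end{proof}

\section{Necessary conditions}\label{sec6}

\begin{proof}[Proof of Proposition \ref{propN}]
We first show that the hypothesis implies
\begin{equation}\label{nec}
\int V|v|^2\lesssim\|V\|_{\F^p}\|v\|_2\|(\Delta+\lambda)v\|_2
\end{equation}
for bounded $V\ge0$, real $\lambda$ and $v\in C_0^\infty(\R^n)$. Adding a small
multiple of $(1+|x|)^{-3}\in L^{n/2}$, we may assume that $V^{-1}$ has polynomial
growth. Apply \eqref{carl} with $\nu=(0,\dots,0,1)$ to
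$e^{-\beta t-i\lambda t}\chi(t/T)v(x)$, where $\chi\in C_0^\infty(\R)$, and let
$T\to\infty$. This gives
$$\|v\|_{L^2(V)}\lesssim\|V\|_{\F^p}\|(\Delta+\lambda-i\beta)v\|_{L^2(V^{-1})}.$$
The estimate extends to Schwartz functions $v$, so \eqref{res} holds for Schwartz
functions $f$ with constant $C\|V\|_{\F^p}$. For $z=\lambda+i\kappa$ with
$\kappa>0$ we then have
$$\kappa\|(-\Delta-z)^{-1}f\|_2^2
=\operatorname{Im}\langle(-\Delta-z)^{-1}f,f\rangle
\lesssim\|V\|_{\F^p}\|f\|_{L^2(V^{-1})}^2 .$$
By duality,
$\int V|v|^2\lesssim\|V\|_{\F^p}
(\kappa^{-1}\|(\Delta+\lambda)v\|_2^2+\kappa\|v\|_2^2)$.
Optimizing in $\kappa$ gives \eqref{nec}. Below, $\omega$ denotes a smooth,
compactly supported function equal to $1$ on the unit ball.

(a) By the pigeonhole principle, there are arbitrarily large $N$ for which
$\Gamma=\{j\in\Z^n:|j|=N\}$ has $\#\Gamma\gtrsim N^{n-2}$. Put
$$R=N^{\frac n{2p}-1}\ge1,\qquad
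v(x)=\omega(x/R)\sum_{j\in\Gamma}e^{ij\cdot x}.$$
By periodicity, $\|v\|_2^2\lesssim R^n\#\Gamma$ and
$\|(\Delta+N^2)v\|_2^2\lesssim(N/R)^2R^n\#\Gamma$. Let $X$ be the set of points
of $B(0,R)$ within $1/(10N)$ of $2\pi\Z^n$. Then $|X|\gtrsim(R/N)^n$ and
$|v|\ge\#\Gamma/2$ on $X$. Also
$$\|\chi_X\|_{\F^p}\lesssim N^{-2}+R^2N^{-n/p}=2N^{-2}.$$
Now \eqref{nec} with $V=\chi_X$ gives $R\,\#\Gamma\lesssim N^{n-1}$. So
$R\lesssim N$, that is, $p\ge n/4$.

(b) Write $x=(y,y')\in\R^k\times\R^{n-k}$. Let $-\Delta e=\lambda e$ on $\T^k$,
and let $w\ge0$ be a bounded function on $\T^k$. For $L\ge1$ put
$$V(x)=w(y)\chi_{\{|y'|\le L\}},\qquad v(x)=e(y)\,\omega(y/R)\,\omega(y'/L).$$
Since $n-k\ge2p$, we have
$\|V\|_{\F^p}\lesssim\|w\|_\infty+L^2\|w\|_{L^p(\T^k)}$. Divide \eqref{nec} by
$R^kL^{n-k}$ and let $R\to\infty$. Only the $y'$ derivatives of the cutoff
survive in $(\Delta+\lambda)v$, so
$$\int_{\T^k}w|e|^2\lesssim
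\big(L^{-2}\|w\|_\infty+\|w\|_{L^p(\T^k)}\big)\|e\|_{L^2(\T^k)}^2 .$$
Let $L\to\infty$ and take the supremum over $w$ with $\|w\|_{L^p(\T^k)}\le1$.
\end{proof}

\end{document}
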